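\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exas}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\elli}{\ell^\infty}
\newcommand{\Gami}{\Gamma^\infty}
\newcommand{\triqui}{\vartriangleleft}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\Kn}{K^{\mathrm{nil}}}
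\newcommand{\Kni}{K^{\mathrm{ninf}}}
\newcommand{\Kst}{K^{\mathrm{st}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\title{Sub-harmonic ideals and the $K$-theory of small stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of the homotopy invariance theorems of Abadie
and Corti\~nas for the small stabilizations $I_{S(\fA)}$, which were known for
$S=c_0,\ell^p,\ell^{p\pm}$. They hold for a symmetric ideal $S\triqui\elli$ if
and only if the arithmetic mean of every decreasing sequence in $S$ has a
power in $S$. In that case $KH_n(I_{S(\fA)})$ has $\Kt_n(\fA)$ as a direct
summand for every local Banach algebra $\fA$ and every $n\ge0$. We prove the
same results for a much smaller algebra $B_{S(\fA)}\subset I_{S(\fA)}$ of band
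matrices. For this algebra and commutative $C^*$-coefficients the summand is
the whole group, and we obtain connective topological $K$-theory:
\[
KH_n(B_{S(C(Y))})\cong ku^{-n}(Y)\qquad(n\in\Z).
\]
When $S=c_0$, this formula also holds for Quillen's $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fA$ be a bornological algebra and $S\triqui\elli$ a symmetric ideal
other than $0$ and $\elli$. Abadie and Corti\~nas \cite{ac} studied the
algebra $I_{S(\fA)}$ of those infinite matrices over $\fA$ whose rows and
columns have a bounded number of nonzero entries, and whose entries have their
norms in $S$. It is a small substitute for the tensor product of $\fA$ with
the operator ideal $J_S$ that corresponds to $S$. For
\begin{equation}\label{eq:list}
S\in\{c_0,\ \ell^p,\ \ell^{p+},\ \ell^{p-}\}
\end{equation}
they proved that Weibel's $K$-theory $KH_*(I_{S(\fA)})$ is invariant under
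H\"older homotopies (under continuous ones if $S=c_0$), that it agrees with
algebraic $K$-theory in nonpositive degrees, and that cyclic homology measures
the difference in positive degrees. They also showed that it has $\Kt_n(\fA)$
as a direct summand when $n\ge0$ and $\fA$ is a local Banach algebra, which has
to be a local $C^*$-algebra if $S=c_0$ (\cite[Theorems 1.3, 1.5, 1.7]{ac}).
Corti\~nas \cite{tight} later proved that $K_*(I_{S(\fA)})=KH_*(I_{S(\fA)})$
for $S=c_0$ and $\fA$ a $C^*$-algebra, and for $S=\ell^{\infty-}$ and $\fA$ a
unital Banach algebra. These are the strongest results on $I_{S(\fA)}$ known
to us.

In this article we find all the ideals for which such theorems hold. Put
\[
S_\infty=\{\alpha\in\elli:|\alpha|^k\in S\text{ for some }k\ge1\},\qquad
\bar s_n=\frac{s_1+\dots+s_n}{n}.
\]
We call $S$ \emph{sub-harmonic} if $\bar s\in S_\infty$ for every nonnegative,
nonincreasing $s\in S$. By Lemma \ref{lem:sub}, this is the sequence form of a
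notion introduced for operator ideals by Corti\~nas and Thom \cite{cot}. The
list \eqref{eq:list} gives only two values of $S_\infty$, namely $c_0$ and
$\ell^{\infty-}$. Sub-harmonic ideals give uncountably many. On the other
hand, some ideals lying between $\ell^1$ and $c_0$ are not sub-harmonic
(Examples \ref{exas}).

We also shrink the stabilization. Let $S(\Z^m,\fA)\rtimes\Z^m$ be the
algebraic crossed product for the translation action. Its elements are the
band matrices on $\Z^m$ whose entries have their norms in $S$. Set
\[
B_{S(\fA)}=\bigcup_{m\ge1}S(\Z^m,\fA)\rtimes\Z^m\ \subset\ I_{S(\fA)}.
\]
Throughout the paper, $L$ stands for either of the letters $I$ and $B$. Our
first result combines Theorems \ref{thm:nec} and \ref{thm:suf}.

\begin{thm}\label{intro:range}
The following are equivalent.
\begin{enumerate}
\item[i)] $S$ is sub-harmonic.
\item[ii)] The functor $\fA\mapsto KH_*(L_{S(\fA)})$ is H\"older homotopy
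invariant, and $K_n(L_{S(\fA)})\to KH_n(L_{S(\fA)})$ is an isomorphism for all
$\fA$ and all $n\le0$.
\item[iii)] The functor $\fA\mapsto K_0(L_{S(\fA)})$ is invariant under smooth
homotopies.
\item[iv)] The Karoubi-Villamayor functor $\fA\mapsto KV_1(L_{S(\fA)})$ is
invariant under smooth homotopies.
\item[v)] For all $\fA$ and $n$, the secondary Chern character
$\Kn_n(L_{S(\fA)})\to HC_{n-1}(L_{S(\fA)})$ is an isomorphism, and thus gives
a long exact sequence
\[
KH_{n+1}(L_{S(\fA)})\to HC_{n-1}(L_{S(\fA)})\to K_n(L_{S(\fA)})\to
KH_n(L_{S(\fA)}).
\]
\end{enumerate}
\end{thm}

Next we compare with topological $K$-theory (Theorems \ref{thm:split} and
\ref{thm:ku}). Part i) removes the $C^*$ hypothesis of \cite{ac} for $S=c_0$.
Part ii) replaces the split monomorphism by an isomorphism.

\begin{thm}\label{intro:top}
Let $S$ be sub-harmonic.
\begin{enumerate}
\item[i)] For every local Banach algebra $\fA$ and every $n\ge0$ there is a
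natural split monomorphism $\iota_n:\Kt_n(\fA)\to KH_n(L_{S(\fA)})$.
\item[ii)] If $L=B$ and $\fA$ is a commutative $C^*$-algebra, then $\iota_n$
is an isomorphism. Moreover, for every compact Hausdorff space $Y$,
\[
KH_n(B_{S(C(Y))})\cong ku^{-n}(Y)\qquad(n\in\Z).
\]
\end{enumerate}
\end{thm}

For Quillen's $K$-theory, the results of \cite{tight} quoted above have the
following sharp form (Theorem \ref{thm:quillen}).

\begin{thm}\label{intro:quillen}
The functor $\fA\mapsto K_*(L_{S(\fA)})$ is H\"older homotopy invariant on
unital bornological algebras if and only if $S$ is sub-harmonic and
$S=S_\infty$. In that case $K_*(L_{S(\fA)})=KH_*(L_{S(\fA)})$ whenever $\fA$
is unital or a $C^*$-algebra.
\end{thm}

For example, Quillen's group $K_n(B_{c_0(\C)})$ is $\Z$ for even $n\ge0$ and
is zero for all other $n$. This is a connective counterpart of Karoubi's
conjecture, proved by Suslin and Wodzicki \cite[Theorem 10.9]{sw}, according
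to which the algebraic $K$-theory of the compact operators is periodic
topological $K$-theory. It also shows that, for $L=B$, the restriction
$n\ge0$ in Theorem \ref{intro:top} i) is necessary.

Two questions remain open. First, we do not know whether $\iota_n$ is onto for
$L=I$, even when $\fA=\C$. Remark \ref{rem:fj} relates this to the
Farrell-Jones conjecture. Second, we do not know whether the first half of
Theorem \ref{intro:range} ii) implies i) by itself.

The closest precedent for the sufficiency of sub-harmonicity is the theorem of
Corti\~nas and Thom \cite[\S6.5]{cot} on the algebras $A\otimes_\C J_S$, which
extends results announced by Wodzicki \cite{wod}. Our proof of homotopy
invariance uses quasi-homomorphisms, following Higson \cite{hig}, Cuntz and
Thom \cite{cut}, and \cite[Lemma 3.26]{cmr}. In \cite{ac} the argument runs
over a binary tree and needs the Cohn ring. We run it over a quarter plane, so
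that two commuting shifts suffice; slowly varying angles on a cone are a
familiar device in coarse geometry \cite{hpr}. The proof of necessity is an
estimate for truncated determinants. It is inspired by the link between
commutators and arithmetic means found by Dykema, Figiel, Weiss and Wodzicki
\cite{dfww} and by Kalton \cite{kal}. Theorem \ref{intro:top} ii) uses the
method of algebraic approximation of Rosenberg \cite{ros}, Friedlander and
Walker \cite{fw}, and Corti\~nas and Thom \cite{agts}.

Here is the plan of the paper. Section \ref{sec:prelis} fixes notation and
lists the results we quote. Section \ref{sec:hit} contains the homotopy
invariance theorem, Theorem \ref{thm:htpy}. The determinant estimate, and the
necessity of sub-harmonicity, are the subject of Section \ref{sec:det}. In
Section \ref{sec:K} we apply Theorem \ref{thm:htpy} to $K$-theory. The
computation for band matrices is carried out in Section \ref{sec:band}.

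\section{Preliminaries}\label{sec:prelis}
\numberwithin{equation}{subsection}

\subsection{Sequence ideals}

An ideal of $\elli$ is \emph{symmetric} if it is stable under the action of
the partially defined injections $\N\to\N$. The letter $S$ always denotes a
symmetric ideal other than $0$ and $\elli$. Thus $c_f\subset S\subset c_0$,
where $c_f$ consists of the finitely supported sequences. If $X$ is countable
and $\alpha\in c_0(X)$, write $\alpha^*$ for the nonincreasing rearrangement
of $|\alpha|$, and put $S(X)=\{\alpha:\alpha^*\in S\}$. Repeating each term of
a sequence a bounded number of times does not take it out of $S$. We write
$S^\downarrow$ for the set of nonnegative, nonincreasing elements of $S$, and
set
\[
\omega_n=1/n,\qquad(\alpha\boxtimes\beta)_{i,j}=\alpha_i\beta_j,\qquad
S^{1/k}=\{\alpha:|\alpha|^k\in S\}.
\]
The ideal $S_\infty=\bigcup_kS^{1/k}$ is symmetric, and contains $|\alpha|^\mu$
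whenever it contains $\alpha$ and $\mu>0$.

\begin{lem}\label{lem:sub}
The following are equivalent.
\begin{enumerate}
\item[i)] $S$ is sub-harmonic.
\item[ii)] $\alpha\boxtimes\omega^\mu\in S_\infty(\N^2)$ for all
$\alpha\in S_\infty$ and $\mu>0$.
\item[iii)] $S_\infty\boxtimes\ell^p\subset S_\infty(\N^2)$ for some $p>0$.
\end{enumerate}
In particular, $S$ is sub-harmonic if and only if $S_\infty$ is.
\end{lem}
\begin{proof}
We use the following inequalities from \cite{dfww}, valid for
$0\ne s\in c_0^\downarrow$:
\begin{equation}\label{eq:box}
(s\boxtimes\omega)^*_n\le\bar s_n\le2(s\boxtimes\omega)^*_n.
\end{equation}
To check them, note that the number of $j$ with $s_i/j>\epsilon$ lies between
$s_i/\epsilon-1$ and $s_i/\epsilon$, and is strictly less than the latter if
$s_i>0$. For $\epsilon=\bar s_n$ only indices $i<n$ contribute, so fewer than
$n$ terms of $s\boxtimes\omega$ exceed $\epsilon$. This is the first
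inequality. For $\epsilon=(s\boxtimes\omega)_n^*$ we get
$\sum_{i\le n}(s_i/\epsilon-1)<n$, which gives the second.

Assume i). Given $\alpha$ and $\mu$, choose $k\ge1/\mu$ with
$|\alpha|^k\in S$. Then
$|\alpha\boxtimes\omega^\mu|^k\le|\alpha|^k\boxtimes\omega$, and ii) follows
from \eqref{eq:box}. Next, ii) gives iii) with $p=1$, because
$\beta^*=O(\omega)$ for $\beta\in\ell^1$. Finally assume iii) and let
$s\in S^\downarrow$. Then
$(s\boxtimes\omega)^{2/p}=s^{2/p}\boxtimes\omega^{2/p}$ is in $S_\infty(\N^2)$,
so $\bar s\in S_\infty$ by \eqref{eq:box}.
\end{proof}

\begin{exas}\label{exas}
i) The ideals \eqref{eq:list} are sub-harmonic. So is the symmetric ideal
generated by $s_n=\exp(-(\log n)^\gamma)$, for $0<\gamma<1$, since
$\bar s=O(s)$. Different values of $\gamma$ give different ideals $S_\infty$.

ii) If $S\subset\bigcap_{p>0}\ell^p$, then $S$ is not sub-harmonic, because
$\bar s\ge s_1\omega$.

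iii) Put $\epsilon_k=2^{-k!}$ and $N_k=1/\epsilon_{k+1}$ for $k\ge1$, and put
$N_0=0$. Define $s_n=\epsilon_k$ for $N_{k-1}<n\le N_k$. Let $S$ be the
symmetric ideal generated by $s$ and $\omega$, so that
$\ell^1\subset S\subset c_0$. Each $\alpha\in S$ satisfies
$\alpha^*_n=O(s_{\lceil n/m\rceil}+1/n)$ for some $m$. Along
$n=N_k/\epsilon_k$ we therefore have $\alpha_n^*=O(\epsilon_k^{k+1})$, whereas
$\bar s_n\ge\epsilon_k^2$. Hence no power of $\bar s$ is in $S$, and $S$ is
not sub-harmonic.
\end{exas}

\subsection{Matrix algebras and homotopies}\label{subsec:matrix}

Bornological algebras are complete and convex, as in \cite[Chapter 2]{cmr}.
Thus $\fA$ is a filtering union of Banach spaces $\fA_D$, indexed by disks
$D$. It is a \emph{local Banach algebra} if it is such a union of Banach
subalgebras. We write $\tilde\fA$ for the unitalization, and we omit $\fA$
from the notation when $\fA=\C$.

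For countable $X$, let $S(X,\fA)$ be the algebra of functions $\alpha$ from
$X$ to some $\fA_D$ such that $\|\alpha\|_D\in S(X)$. Let $I_S(X,\fA)$ be the
algebra of those matrices $a\in S(X\times X,\fA)$ for which the number of
nonzero entries in a row or column has a finite upper bound $N(a)$. Using
bounded entries instead, we get the algebra $\Gami(X,\fA)$. Note that
$I_S(X,\fA)\triqui\Gami(X,\tilde\fA)$. A matrix indexed by $\Z^m$ is a
\emph{band matrix} if $|x-y|$ is bounded on its support. The band matrices in
$I_S(\Z^m,\fA)$ form the subalgebra
\[
B_S(\Z^m,\fA)=S(\Z^m,\fA)\rtimes\Z^m.
\]
We identify $\Z^m$ with $\Z^m\times\{0\}\subset\Z^{m+1}$, and we take
$\Z^{(\infty)}=\bigcup_m\Z^m\supset\N$ as the index set of $I_{S(\fA)}$. Then
$B_{S(\fA)}=\bigcup_mB_S(\Z^m,\fA)$ is a subalgebra of $I_{S(\fA)}$. The
\emph{corner map} $\fA\to L_{S(\fA)}$ places $\fA$ at the origin.

The functor $\fA\mapsto L_{S(\fA)}$ preserves the exactness of extensions that
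have a bounded linear section. If $\fA[t]$ is given the direct sum bornology,
then
\begin{equation}\label{eq:poly}
L_{S(\fA[t])}=L_{S(\fA)}[t].
\end{equation}

For a compact convex set $Z\subset\R^d$, let $H(Z,\fA)$ be the union of the
Banach spaces $H^\lambda(Z,\fA_D)$ of $\lambda$-H\"older functions, over all
$0<\lambda\le1$ and all $D$. It is a bornological algebra. A \emph{H\"older
homotopy} is a bounded homomorphism $\fA\to H([0,1],\fB)$; this includes the
$\lambda$-H\"older homotopies of \cite{ac} for every $\lambda$. A \emph{smooth
homotopy} is a bounded homomorphism $\fA\to C^\infty[0,1]\hat\otimes\fB$.
Smooth homotopies are H\"older. For instance,
$f\mapsto(\tau\mapsto f(\tau t_1,\dots,\tau t_k))$ is a smooth homotopy between
evaluation at zero and the identity of $\fA[t_1,\dots,t_k]$.

The H\"older seminorms satisfy
$[g]_{\lambda/2}^2\le2\|g\|_\infty[g]_\lambda$. It follows that
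$H(Z,H(Z',\fA))=H(Z\times Z',\fA)$. It also follows that the linear
contraction of $Z$ to a point induces a H\"older homotopy. Hence
$\fA\to H(Z,\fA)$ is a H\"older homotopy equivalence, and
\[
P_h\fA=\{f\in H([0,1],\fA):f(0)=0\}
\]
is H\"older contractible. We put $\Omega_h\fA=\ker(\ev_1:P_h\fA\to\fA)$.

\subsection{Results from $K$-theory}\label{subsec:known}

An algebra $A$ is \emph{$F$-regular} if $F(A)\to F(A[t_1,\dots,t_k])$ is an
isomorphism for all $k$. Cyclic homology is taken over $\Q$. We shall use the
following facts.

\begin{enumerate}
\item[(K1)] If $F$ is $M_2$-stable on $A$ and on $M_2A$, and $U,V$ are
multipliers of $A$ with $VU=1$, then $a\mapsto UaV$ induces the identity of
$F(A)$ \cite[Proposition 2.2.6]{friendly}.

\item[(K2)] $KH$ is excisive and matrix stable, vanishes on nilpotent
algebras, and commutes with filtering colimits. If $A$ is $K_0$-regular, then
$KH_n(A)=KV_n(A)$ for $n\ge1$. If $A$ is $K_n$-regular for all $n$, then
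$K_*(A)=KH_*(A)$ \cite{weibel}.

\item[(K3)] Let $\Kn$ be the homotopy fiber of $K\to KH$. The secondary Chern
character is a natural map of spectra which induces
$\nu:\Kn_n(A)\to HC_{n-1}(A)$. Up to sign, the composite of $\Kn_1\to K_1$
with the Dennis trace $K_1\to HH_1$ is $\mathsf B\nu$, where $\mathsf B$ is
Connes' operator \cite[\S2]{cot}. The homotopy fiber $\Kni$ of $\nu$ is
excisive and $M_2$-stable, vanishes on nilpotent algebras, and commutes with
filtering colimits \cite[Proposition 8.2.4]{ce}.

\item[(K4)] If $A$ is $\Kni_*$-regular, then $\Kni_*(A)=0$. Indeed, $\Kni(A)$
is then equivalent to the realization of $\Kni$ on the polynomial simplices
over $A$. The corresponding realization is contractible for $\Kn$, by the
definition of $KH$, and also for $HC$ \cite[\S2.1]{cot}.

\item[(K5)] For an algebra $A$ with an action of $\Z$ there is a functorial
homotopy fibration $KH(A)\to KH(A)\to KH(A\rtimes\Z)$. This is the algebraic
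Pimsner-Voiculescu sequence \cite[\S7.4]{biva}.

\item[(K6)] Suppose that for any $a_1,\dots,a_r\in A$ there are
$b_i,c,d\in A$ such that $a_i=cdb_i$, and such that $d$ and $cd$ have the same
right annihilator. Then $A$ satisfies excision in algebraic $K$-theory
\cite[Theorem C]{sw}.

\item[(K7)] Commutative $C^*$-algebras are $K_n$-regular for all $n$. For
$n\le0$, the functor $K_n$ is invariant under continuous homotopies of such
algebras, and $K_n(C(Y))\cong ku^{-n}(Y)$ for compact Hausdorff $Y$
\cite[Theorems 1.2, 1.5 and Corollary 6.9]{agts}.
\end{enumerate}

\section{Homotopy invariance}\label{sec:hit}

In this section $F$ is a split-exact, $M_2$-stable functor from $\C$-algebras
to abelian groups.

\subsection{Quasi-homomorphisms}

Let $J\triqui M$ be an ideal and let $\phi,\psi:R\to M$ be homomorphisms which
agree modulo $J$. The algebra
\[
G=\{(r,x)\in R\times M:x-\phi(r)\in J\}
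\]
is an extension of $R$ by $J$, with sections $\hat\phi=(1,\phi)$ and
$\hat\psi=(1,\psi)$. By split exactness we obtain a map
\[
F(\phi,\psi)=F(\hat\phi)-F(\hat\psi):F(R)\to F(J),
\]
which is natural in the pair $(M,J)$. Since $G$ depends only on $\phi$ modulo
$J$, we have
\begin{equation}\label{eq:cocycle}
F(\phi,\psi)+F(\psi,\chi)=F(\phi,\chi),\qquad F(\phi,\phi)=0.
\end{equation}
If $\phi$ and $\psi$ take values in $J$, then $G=R\times J$ and
$F(\phi,\psi)=F(\phi)-F(\psi)$.

\subsection{The quarter plane and homotopy invariance}

\begin{prop}\label{prop:plane}
Assume that $S=S_\infty$ is sub-harmonic. Let $X$ be a countable set, with
$X=\Z^m$ if $L=B$. Put
\[
R=L_S(X,H([0,1],\fA)),\qquad J=L_S(X\times\Z^2,\fA).
\]
Let $\phi_t:R\to J$ be evaluation at $t$, followed by the inclusion induced by
$X=X\times\{0\}\subset X\times\Z^2$. Then $F(\phi_0)=F(\phi_1)$.
\end{prop}
\begin{proof}
Let $M$ be $\Gami(X\times\Z^2,\tilde\fA)$ if $L=I$, and its subalgebra of band
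matrices if $L=B$. In both cases $J\triqui M$. Given $P\subset\Z^2$ and
$\theta:P\to[0,1]$, define a homomorphism $\Phi_\theta:R\to M$ as follows. The
matrix $\Phi_\theta(r)$ is block diagonal, its block over $X\times\{p\}$ is
$r(\theta(p))$ if $p\in P$, and its other blocks are zero.

Write $|(i,j)|=|i|+|j|$. Call $\theta,\eta:P\to[0,1]$ \emph{close} if
$|\theta(p)-\eta(p)|=O((1+|p|)^{-1})$. For each $r\in R$ there are $\lambda$,
$D$ and $\sigma\in S(X\times X)$ such that
\[
\|r_{xy}(t)-r_{xy}(t')\|_D\le\sigma_{xy}|t-t'|^\lambda.
\]
So if $\theta$ and $\eta$ are close, the norms of the entries of
$\Phi_\theta(r)-\Phi_\eta(r)$ are $O(\sigma_{xy}(1+|p|)^{-\lambda})$. The
rearrangement of $p\mapsto(1+|p|)^{-\lambda}$ on $\Z^2$ is
$O(\omega^{\lambda/2})$. By Lemma \ref{lem:sub}, it follows that
$\Phi_\theta$ and $\Phi_\eta$ agree modulo $J$. Put
\[
[\theta,\eta]_P=F(\Phi_\theta,\Phi_\eta):F(R)\to F(J).
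\]
Besides \eqref{eq:cocycle}, this symbol has three properties.
\begin{enumerate}
\item[(a)] If $P=P_1\sqcup P_2$, then
$[\theta,\eta]_P=[\theta,\eta]_{P_1}+[\theta,\eta]_{P_2}$. Indeed, let
$e_i\in M$ be the characteristic function of $X\times P_i$. Both homomorphisms
factor through $e_1Me_1\times e_2Me_2$, and
$F(e_1Je_1\times e_2Je_2)=F(e_1Je_1)\oplus F(e_2Je_2)$. Now use naturality.
\item[(b)] The symbol is unchanged if $P$, $\theta$ and $\eta$ are translated
by an element of $\Z^2$. This follows from naturality and (K1), because
translation is conjugation by an invertible element of $M$.
\item[(c)] $[\theta,\eta]_{\{0\}}=F(\phi_{\theta(0)})-F(\phi_{\eta(0)})$.
\end{enumerate}

Now let $Q=\Z_{\ge0}^2$, $a=(1,0)$ and $b=(0,1)$. Define $\theta:Q\to[0,1]$ by
\[
\theta(0,0)=0,\qquad\theta(i,j)=\frac{j}{i+j}\quad\text{if }i+j>0.
\]
For $g\in Q$ put $\theta^g(p)=\theta(p+g)$. Both $|\theta^a(p)-\theta(p)|$ and
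$|\theta^b(p)-\theta(p)|$ are at most $(1+|p|)^{-1}$. Hence $\theta$,
$\theta^a$, $\theta^b$ and $\theta^{a+b}$ are pairwise close, and
\eqref{eq:cocycle} gives
\[
[\theta,\theta^a]_Q+[\theta^a,\theta^{a+b}]_Q
=[\theta,\theta^b]_Q+[\theta^b,\theta^{a+b}]_Q.
\]
By (b), the second summand on the left is $[\theta,\theta^b]_{Q+a}$, and the
second summand on the right is $[\theta,\theta^a]_{Q+b}$. Using (a), we get
\[
[\theta,\theta^a]_{Q\setminus(Q+b)}=[\theta,\theta^b]_{Q\setminus(Q+a)}.
\]
The set $Q\setminus(Q+b)$ is the horizontal half-axis, where
$\theta=\theta^a=0$. So the left-hand side vanishes. The set $Q\setminus(Q+a)$
is the vertical half-axis. There $\theta=\theta^b=1$, except at the origin,
where $\theta=0$ and $\theta^b=1$. By (a) and (c), the right-hand side is
$F(\phi_0)-F(\phi_1)$.
\end{proof}

\begin{thm}\label{thm:htpy}
Assume that $S=S_\infty$ is sub-harmonic. If $L=B$, assume also that $F$
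commutes with filtering colimits. Then $\fA\mapsto F(L_{S(\fA)})$ is H\"older
homotopy invariant.
\end{thm}
\begin{proof}
We must show that $\ev_0,\ev_1:H([0,1],\fA)\to\fA$ induce the same map. Let
$L=I$ and $X=\Z^{(\infty)}$. Compose the inclusion
$I_S(X,\fA)\to I_S(X\times\Z^2,\fA)$ with the isomorphism given by a bijection
$X\times\Z^2\to X$. The result is $a\mapsto UaU^t$, where $U$ is the matrix of
an injection $X\to X$. By (K1), $F$ sends the inclusion to an isomorphism, so
Proposition \ref{prop:plane} applies. If $L=B$, each element of
$F(B_{S(H([0,1],\fA))})$ comes from some lattice $\Z^m$, and by the
proposition its two evaluations agree over $\Z^{m+2}$.
\end{proof}

\begin{rem}\label{rem:used}
The two proofs above use split exactness only for extensions whose kernel is
$J$, one of the corners $e_iJe_i$, or a product of two such corners. They use
$M_2$-stability only on $J$ and $M_2J$.
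\end{rem}

\section{Determinants and arithmetic means}\label{sec:det}
\numberwithin{equation}{section}

For a nonunital algebra $A$, write $GL_k(A)$ for the group of invertible
matrices in $1+M_k(A)$. In this section $X\supset\N$ is countable, and
sequences are extended by zero to functions on $X$.

\begin{lem}\label{lem:det}
Let $s\in S^\downarrow$ and $h\in GL_1(tI_S(X)[t])$. Assume that one of the
following conditions holds.
\begin{enumerate}
\item[a)] $h(1)=\exp(\diag s)$.
\item[b)] $h'(0)-\diag s$ is a finite sum of commutators $[c,c']$, with
$c\in I_S(X)$ and $c'\in\Gami(X)$.
\end{enumerate}
Then $\bar s\in S_\infty$.
\end{lem}
\begin{proof}
Let $d\ge1$ bound the degrees of $h$ and $h^{-1}$. Let $\cF\subset I_S(X)$ be
the finite set consisting of the coefficients of $h-1$ and $h^{-1}-1$ and, in
case b), of the matrices $c$. For $x\in X$, let $m(x)$ be the largest modulus
of an entry lying in row $x$ or column $x$ of a member of $\cF$. Then
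$m\in S(X)$. Put $\sigma=m^*\in S^\downarrow$ and
\[
X_n=\{1,\dots,n\}\cup\{x:m(x)>\sigma_n\},
\]
so that $\#X_n\le2n$. Let $p$ be the projection of $\ell^2(X)$ onto
$\C^{X_n}$, and let $q=1-p$. For $c\in\cF$, the entries of $qc$ and $cq$ have
modulus at most $\sigma_n$. By Schur's test,
\begin{equation}\label{eq:schur}
\|qc\|,\ \|cq\|\le N(c)\,\sigma_n.
\end{equation}
Hence there is a constant $C\ge1$, independent of $n$, such that for all
$\rho\ge2$ and all complex $t$ with $|t|\le\rho$,
\[
\|h(t)\|\le C\rho^d,\qquad
\|ph(t)q\|,\ \|qh(t)^{-1}p\|\le C\sigma_n\rho^d.
\]
Suppose that $C\sigma_n\rho^d\le1/2$. The identity
\[
(php)(ph^{-1}p)=p-(phq)(qh^{-1}p)
\]
shows that $ph(t)p$ is invertible on $\C^{X_n}$ for $|t|\le\rho$. Thus
$f(t)=\log\det(ph(t)p)$ has a holomorphic branch on this disk with $f(0)=0$,
and $\operatorname{Re}f\le2n\log(C\rho^d)$. The inequalities of Cauchy and of
Borel-Carath\'eodory give
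\begin{equation}\label{eq:bc}
|f(1)|,\ |f'(0)|\le\max_{|t|\le1}|f(t)|
\le\frac{4n\log(C\rho^d)}{\rho-1}\le C'n\rho^{-1/2},
\end{equation}
where $C'$ is independent of $n$ and $\rho$.

In case a) we have $\operatorname{Re}f(1)=\sum_{x\in X_n}s_x\ge n\bar s_n$. In
case b), $f'(0)=\Tr(ph'(0)p)$ differs from $\sum_{x\in X_n}s_x$ by a fixed
number of terms
\[
\Tr(p[c,c']p)=\Tr(pcqc'p)-\Tr(pc'qcp),
\]
each of which is $O(n\sigma_n)$ by \eqref{eq:schur}. In either case,
\eqref{eq:bc} yields
\[
\bar s_n\le C'\rho^{-1/2}+O(\sigma_n).
\]
If $\sigma_n>0$, take $\rho=(2C\sigma_n)^{-1/d}$, which is at least $2$ for
large $n$. If $\sigma_n=0$, let $\rho\to\infty$. We conclude that
$\bar s_n=O(\sigma_n^{1/(2d)})$ for large $n$, whence $\bar s\in S_\infty$.
\end{proof}

Recall that $KV_1(A)=GL(A)/\ev_1(GL(tA[t]))$. This group is the cokernel of
$\ev_1:K_1(tA[t])\to K_1(A)$. By the excision sequence
\cite[Theorem 2.4.1]{friendly}, there is therefore a natural monomorphism
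\begin{equation}\label{eq:kv}
KV_1(A)\hookrightarrow K_0(t(1-t)A[t]).
\end{equation}

\begin{thm}\label{thm:nec}
In Theorem \ref{intro:range}, the implications
{\rm ii)}$\Rightarrow${\rm iii)}$\Rightarrow${\rm iv)}$\Rightarrow${\rm i)} and
{\rm v)}$\Rightarrow${\rm i)} hold.
\end{thm}
\begin{proof}
The first implication is clear. The second follows from \eqref{eq:kv} and
\eqref{eq:poly}, since $\fA\mapsto t(1-t)\fA[t]$ preserves smooth homotopies.

Fix $s\in S^\downarrow$ and put $A=L_{S(\C)}$. For each $k$ we have
$M_k(A)\subset I_S(X)$ with $X=\Z^{(\infty)}\times\{1,\dots,k\}$. We regard
$\N$ as a subset of the first copy of $\Z^{(\infty)}$.

Assume iv). The functions $\tau\mapsto(e^{\pm\tau s_n}-1)/s_n$, for
$s_n\ne0$, form a bounded subset of $C^\infty[0,1]$. Hence
$\exp(\tau\diag s)$ is an element of $GL_1(L_{S(C^\infty[0,1])})$. The
evaluations of $C^\infty[0,1]$ at $0$ and at $1$ are smoothly homotopic, so
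$\exp(\diag s)$ is trivial in $KV_1(A)$. This means that it equals $h(1)$ for
some $k$ and some $h\in GL_k(tA[t])$. By Lemma \ref{lem:det} a),
$\bar s\in S_\infty$.

Assume v), and take $\fA=\C[t]$. There is an element of $\Kn_1(A[t])$ which
$\nu$ sends to the class of $t\diag s$. Let $g\in GL_k(A[t])$ represent its
image in $K_1(A[t])$. By (K3), after replacing $g$ by $g^{-1}$ if necessary,
\[
\tr(g^{-1}\otimes g)=1\otimes t\diag s\quad\text{in }HH_1(\tilde A[t]).
\]
The formula $x\otimes y\mapsto x(0)y'(0)$ induces a map
$HH_1(\tilde A[t])\to\tilde A/[A,A]$. Applying it, we see that
$h=g(0)^{-1}g\in GL_k(tA[t])$ satisfies
\[
\tr(h'(0))\equiv\diag s\pmod{[A,A]}.
\]
Moreover, for the matrix units $E_{ij}$ of $M_k(\C)$ and $c\in A$, we have
$cE_{ij}-\delta_{ij}cE_{11}=[cE_{i1},E_{1j}]$. Thus $h$ satisfies condition b)
of Lemma \ref{lem:det}, and again $\bar s\in S_\infty$.
\end{proof}

\section{$K$-theory}\label{sec:K}
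\numberwithin{equation}{subsection}

\subsection{Homotopy $K$-theory and cyclic homology}

The algebra $L_{S_\infty(\fA)}$ is the increasing union of the algebras
$L_{S^{1/k}(\fA)}$. Each of these contains $L_{S(\fA)}$ as an ideal with
nilpotent quotient. By (K2) and (K3), we get
\begin{equation}\label{eq:root}
F(L_{S(\fA)})\cong F(L_{S_\infty(\fA)})\qquad\text{for }F=KH_n,\ \Kni_n.
\end{equation}

\begin{thm}\label{thm:suf}
If $S$ is sub-harmonic, then conditions {\rm ii)} and {\rm v)} of Theorem
\ref{intro:range} hold, and $KH_n(L_{S(\fA)})=KV_n(L_{S(\fA)})$ for $n\ge1$.
There is also a long exact sequence
\[
KH_{n+1}(I_{S(\fA)})\to HC_{n-1}(\Gami(\fA):I_{S(\fA)})\to
K_n(\Gami(\fA):I_{S(\fA)})\to KH_n(I_{S(\fA)}).
\]
\end{thm}
\begin{proof}
By \eqref{eq:root} and Theorem \ref{thm:htpy}, both $KH_*(L_{S(-)})$ and
$\Kni_*(L_{S(-)})$ are H\"older homotopy invariant. The inclusion
$\fA\to\fA[t_1,\dots,t_k]$ is a H\"older homotopy equivalence, so
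$L_{S(\fA)}$ is $\Kni_*$-regular by \eqref{eq:poly}. (This way of deducing
regularity is due to Rosenberg \cite[Proposition 3.4]{ros}.) By (K4),
$\Kni_*(L_{S(\fA)})=0$, which is condition v). The relative sequence follows,
because $\Kni$ and $KH$ are excisive.

Cyclic homology vanishes in negative degrees. Hence v) implies that
$K_n(L_{S(\fA)})=KH_n(L_{S(\fA)})$ for $n\le0$, and ii) is proved. Applying
this to $\fA[t_1,\dots,t_k]$, we see that $L_{S(\fA)}$ is $K_0$-regular. The
assertion about $KV$ now follows from (K2).
\end{proof}

\subsection{Topological $K$-theory}

Let $S$ be sub-harmonic and put $\cE_n(\fA)=KH_n(L_{S(\fA)})$. The extension
$\Omega_h\fA\to P_h\fA\to\fA$ has a bounded linear section, and
$\cE_*(P_h\fA)=0$ by Theorem \ref{thm:suf}. Thus the boundary maps give
natural isomorphisms
\begin{equation}\label{eq:loop}
\cE_n(\fA)\cong\cE_0(\Omega_h^n\fA)=K_0(L_{S(\Omega_h^n\fA)})\qquad(n\ge0).
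\end{equation}
Suppose that $\fA$ is a Banach algebra. Then $\Omega_h^n\fA$ consists of the
H\"older functions $[0,1]^n\to\fA$ that vanish on the boundary. It is dense in
$\fC=C_0((0,1)^n,\fA)$, and its matrix algebras are closed under holomorphic
functional calculus. By the density theorem \cite[Chapter 2]{cmr},
\[
K_0(\Omega_h^n\fA)\cong K_0(\fC)=\Kt_n(\fA).
\]
In view of \eqref{eq:loop}, the corner map of $\Omega_h^n\fA$ defines a
homomorphism
\[
\iota_n:\Kt_n(\fA)\to\cE_n(\fA).
\]
For local Banach algebras we define $\iota_n$ by passing to the colimit.

\begin{thm}\label{thm:split}
Let $S$ be sub-harmonic, $\fA$ a local Banach algebra, and $n\ge0$. Then
$\iota_n$ has a natural left inverse.
\end{thm}
\begin{proof}
Both sides commute with the filtering union that defines $\fA$, so we may
assume that $\fA$ is a Banach algebra. Let $\cM$ be the completion of the
algebra of finitely supported $\Z^{(\infty)}\times\Z^{(\infty)}$ matrices over
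$\fC$, for the submultiplicative norm $\sup_y\sum_x\|c_{xy}\|$. It is an
inductive limit of the Banach algebras $M_k(\fC)$, so the corner map induces
an isomorphism $K_0(\fC)\cong K_0(\cM)$.

The entries of a matrix in $L_{S(\Omega_h^n\fA)}$ tend to zero in $\fC$, and
its columns have a bounded number of nonzero entries. Hence its finite
truncations converge in $\cM$. This gives a homomorphism
$L_{S(\Omega_h^n\fA)}\to\cM$ which is compatible with the corner maps. The
induced map $\cE_n(\fA)\to K_0(\cM)\cong\Kt_n(\fA)$ is left inverse to
$\iota_n$.
\end{proof}

\subsection{Quillen's $K$-theory}

\begin{thm}\label{thm:quillen}
\leavevmode
\begin{enumerate}
\item[i)] Assume that $S=S_\infty$ is sub-harmonic, and that $A$ is a unital
bornological algebra or a $C^*$-algebra. Then
$K_*(L_{S(A)})\to KH_*(L_{S(A)})$ is an isomorphism.
\item[ii)] If $\fA\mapsto K_1(L_{S(\fA)})$ is invariant under smooth
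homotopies of unital algebras, then $S$ is sub-harmonic and $S=S_\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\fA=A[t_1,\dots,t_k]$. We first check the hypothesis of (K6) for
$L_S(X,\fA)$, along the lines of \cite[\S5]{tight}. Let
$a_1,\dots,a_r\in L_S(X,\fA)$. We shall write $a_i=\gamma^2b_i$, where
$\gamma\in S(X,A)$ is diagonal and the support of $b_i$ is contained in that
of $a_i$.

If $A$ is unital, choose a disk in which the norms of the entries of all the
$a_i$ lie in $S$. Let $m_x$ be the largest of these norms in row $x$, and put
$\gamma_x=m_x^{1/4}\cdot1$. The entries of $b_i$ are then bounded by the square
roots of the norms of the entries of $a_i$.

If $A$ is a $C^*$-algebra, let $h_x=\sum cc^*$, where $c\in A$ runs over the
coefficients of the entries in row $x$ of the $a_i$. Put $\gamma_x=h_x^{1/8}$.
By \cite[Proposition 1.4.5]{ped}, each such $c$ factors as $h_x^{1/4}b$ with
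$\|b\|\le\|h_x\|^{1/4}$.

In both cases $\gamma$ and the $b_i$ belong to $L_S(X,\fA)$, because
$S=S_\infty$. Moreover $\gamma$ and $\gamma^2$ have the same right
annihilator. The same factorization works in the corners given by subsets of
$X$, in products of such corners, and in matrix algebras over $L_S(X,\fA)$. By
(K6), all these algebras satisfy excision in algebraic $K$-theory. In
particular, $K_n$ is $M_2$-stable on them, since it is so on unital algebras.

By Remark \ref{rem:used}, the proof of Theorem \ref{thm:htpy} applies to
$F=K_n$ and to homotopies with target $\fA$. Thus evaluation at zero and the
identity of $\fA$ induce the same map on $K_n(L_{S(\fA)})$. Hence $L_{S(A)}$
is $K_n$-regular for all $n$, and i) follows from (K2).

To prove ii), let $s\in S^\downarrow$ and $R=L_{S(\C)}$. As in the proof of
Theorem \ref{thm:nec}, the element $u=\exp(\diag s)$ is trivial in $K_1(R)$.
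It is then trivial in $KV_1(R)$, so $\bar s\in S_\infty$ by Lemma
\ref{lem:det}. Next, the determinant over the commutative ring $\tilde R/R^2$
shows that $u-1\in R^2$. For $a,b\in R$ we have
\[
|(ab)_{xx}|\le\Big(\sum_y|a_{xy}|+\sum_y|b_{yx}|\Big)^2,
\]
and the expression in parentheses, as a function of $x$, lies in $S$. Since
$s\le e^s-1$, we obtain $s^{1/2}\in S$. Hence $S=S_\infty$.
\end{proof}

Theorem \ref{intro:quillen} follows from Theorems \ref{thm:quillen} and
\ref{thm:suf}.

\section{Band matrices and connective $K$-theory}\label{sec:band}
\numberwithin{equation}{section}

In this section $A=C_0(Y)$ is a commutative $C^*$-algebra. If
$\Lambda_\bullet$ is a simplicial algebra, we write $KH(\Lambda_\bullet)$ for
the realization of the simplicial spectrum $[p]\mapsto KH(\Lambda_p)$. We use
the topological simplices $\Delta^p$ to define
\[
H_\bullet=H(\Delta^\bullet,A),\qquad C_\bullet=C(\Delta^\bullet,A),\qquad
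\Kst(A)=KH(C_\bullet).
\]

The next lemma says that, after realization, $KH$ does not detect the rate of
decay of a sequence.

\begin{lem}\label{lem:approx}
Let $T$ be a nonzero proper symmetric ideal with $T=T_\infty$, and let $X$ be
a finite or countable set. Then the inclusion
\[
\Lambda_\bullet=T(X,H_\bullet)\subset\Lambda'_\bullet=c_0(X,C_\bullet)
\]
induces an equivalence $KH(\Lambda_\bullet)\to KH(\Lambda'_\bullet)$.
\end{lem}
\begin{proof}
By excision we may pass to unitalizations. If $\Lambda$ is a commutative
unital algebra, the homomorphisms $R\to\Lambda$ from finitely generated
commutative algebras form a filtering category with colimit $\Lambda$. Hence
$KH(\Lambda)$ is naturally equivalent to the realization of
\[
[q]\mapsto\bigvee_{R_0\to\dots\to R_q}KH(R_0)\wedge\Hom(R_q,\Lambda)_+.
\]
So it suffices to show that, for each finitely generated $R$,
\begin{equation}\label{eq:points}
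\Hom(R,\tilde\Lambda_\bullet)\subset\Hom(R,\tilde\Lambda'_\bullet)
\end{equation}
is a weak equivalence of simplicial sets.

Let $V\subset\C^k$ be the algebraic set defined by a presentation of $R$. A
$p$-simplex on the left of \eqref{eq:points} is a pair $(v,f)$, with $v\in V$
and $f\in(\Lambda_p)^k$, such that the function $v+f$ on
$X\times\Delta^p\times Y$ takes its values in $V$. The same description, with
$\Lambda'_p$, holds on the right. The faces and degeneracies do not change
$v$, so we fix $v$. The right-hand side is then the singular complex of a
subspace of $c_0(X,A)^k$.

A function on a union of faces of $\Delta^p$ which is H\"older on each face is
H\"older, with a comparable norm. Composing with a Lipschitz retraction of
$\Delta^p$ onto a horn, we see that the left-hand side is a Kan complex too.
It remains to prove the following: a $p$-simplex $f$ of the right-hand side,
all of whose faces lie in the left-hand side, is homotopic relative to its
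boundary to a simplex of the left-hand side.

Let $W$ be the intersection of $V$ with a closed ball that contains $v$ and
the values of $v+f$. This is a compact semi-algebraic set. By the
triangulation theorem \cite[Theorem 9.2.1]{bcr}, for small $\epsilon>0$ there
is a continuous semi-algebraic retraction $r$ of the closed
$\epsilon$-neighborhood of $W$ onto $W$. By the {\L}ojasiewicz inequality
\cite[Corollary 2.6.7]{bcr}, there are $C$ and $0<\mu\le1$ such that
\begin{equation}\label{eq:loj}
|r(z)-r(z')|\le C|z-z'|^\mu.
\end{equation}

Extend the boundary values of $f$ to $\Delta^p$, linearly along the rays from
the barycenter and with value zero at the barycenter. This gives an element
$g_0\in(\Lambda_p)^k$; if $p=0$, take $g_0=0$. The difference $f-g_0$ vanishes
on $\partial\Delta^p$. Hence it is a uniform limit of elements of
$c_f(X,H_p)^k$ that vanish on $\partial\Delta^p$. Adding one of these to
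$g_0$, we get $g\in(\Lambda_p)^k$ which agrees with $f$ on the boundary and
satisfies $\sup|f-g|\le\epsilon$. Put
\[
f_\tau=r\big(v+(1-\tau)f+\tau g\big)-v\qquad(0\le\tau\le1).
\]
Because $r$ is uniformly continuous and fixes $W$ pointwise, this is a
homotopy in the right-hand side, relative to the boundary, from $f$ to
$f_1=r(v+g)-v$. Choose $\lambda$ such that $x\mapsto\|g_x\|_{H^\lambda}$ lies
in $T(X)$. By \eqref{eq:loj} and $r(v)=v$,
\[
\|(f_1)_x\|_{H^{\lambda\mu}}=O\big(\|g_x\|_{H^\lambda}^\mu\big).
\]
Since $T=T_\infty$, it follows that $f_1\in(\Lambda_p)^k$, as required.
\end{proof}

\begin{prop}\label{prop:st}
If $S$ is sub-harmonic, there is a natural equivalence
$KH(B_{S(A)})\simeq\Kst(A)$, compatible with the maps from $KH(A)$.
\end{prop}
\begin{proof}
By \eqref{eq:root} we may assume that $S=S_\infty$. Apply Lemma
\ref{lem:approx} with $X=\Z^m$, first to $T=c_f$ and then to $T=S$. It follows
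that the $\Z^m$-equivariant inclusion
\[
c_f(\Z^m,H_\bullet)\subset S(\Z^m,H_\bullet)
\]
induces an equivalence on $KH$. Realization preserves homotopy fibrations of
spectra. Hence, by $m$ applications of (K5), the inclusion
\begin{equation}\label{eq:cross}
c_f(\Z^m,H_\bullet)\rtimes\Z^m\subset S(\Z^m,H_\bullet)\rtimes\Z^m
\end{equation}
also induces an equivalence on $KH$. The algebra on the left consists of the
finitely supported matrices over $H_\bullet$. Using matrix stability and
passing to the colimit over $m$, we find that the corner map is an equivalence
\[
KH(H_\bullet)\overset{\sim}{\longrightarrow}KH(B_{S(H_\bullet)}).
\]
Each map $A\to H_p$ is a H\"older homotopy equivalence, so the target is
equivalent to $KH(B_{S(A)})$ by Theorem \ref{thm:suf}. The source is
equivalent to $\Kst(A)$, by Lemma \ref{lem:approx} with $X$ a point.
\end{proof}

\begin{thm}\label{thm:ku}
Let $S$ be sub-harmonic and $A$ a commutative $C^*$-algebra.
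\begin{enumerate}
\item[i)] For $n\le0$, the corner map $K_n(A)\to KH_n(B_{S(A)})$ is an
isomorphism.
\item[ii)] For $n\ge0$, the map $\iota_n:\Kt_n(A)\to KH_n(B_{S(A)})$ is an
isomorphism.
\end{enumerate}
In particular, if $Y$ is compact, then $KH_n(B_{S(C(Y))})\cong ku^{-n}(Y)$ for
all $n\in\Z$.
\end{thm}
\begin{proof}
The skeletal filtration gives a convergent spectral sequence
\[
E^2_{p,q}=\pi_p\big(KH_q(C_\bullet)\big)\Rightarrow\Kst_{p+q}(A)\qquad(p\ge0).
\]
By (K7) and (K2), for $q\le0$ the simplicial group $KH_q(C_\bullet)$ is
constant, with value $K_q(A)$. Thus for $q\le0$ we have $E^2_{0,q}=K_q(A)$,
and $E^2_{p,q}=0$ if $p>0$. It follows that $K_n(A)\cong\Kst_n(A)$ for
$n\le0$. Together with Proposition \ref{prop:st}, this proves i).

Write $\cE_n=KH_n(B_{S(-)})$. A continuous homotopy of homomorphisms induces a
simplicial homotopy on $C(\Delta^\bullet,-)$. Hence $\Kst$ is invariant under
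continuous homotopies, and by Proposition \ref{prop:st} so is $\cE_*$ on
commutative $C^*$-algebras. In particular $\cE_*(C_0((0,1],A'))=0$ for every
such algebra $A'$. The boundary maps of the continuous path extensions
therefore give
\[
\cE_n(A)\cong\cE_0(\fC),\qquad\fC=C_0((0,1)^n,A).
\]
The H\"older path extensions map to the continuous ones, so this isomorphism
is the composite of \eqref{eq:loop} with $\cE_0(\Omega_h^nA)\to\cE_0(\fC)$. It
thus identifies $\iota_n$ with the corner map $K_0(\fC)\to\cE_0(\fC)$, which
is an isomorphism by i). This proves ii).

The last assertion follows from i) and (K7) if $n\le0$. If $n\ge0$ it follows
from ii), since then $ku^{-n}(Y)=\Kt_n(C(Y))$.
\end{proof}

\begin{rem}\label{rem:fj}
Let $\pi$ be a countably infinite group. Suppose that the assembly map
$KH(\Lambda)_{h\pi}\to KH(\Lambda\rtimes\pi)$ is an equivalence for every
algebra $\Lambda$ with an action of $\pi$. For torsion-free $\pi$, this is the
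$KH$ version of the Farrell-Jones conjecture with coefficients. Then, for
sub-harmonic $S=S_\infty$, the inclusion \eqref{eq:cross} with $\pi$ in place
of $\Z^m$ still induces an equivalence on $KH$. Identify $\pi$ with the index
set of $I_{S(A)}$. Since $KH(I_{S(H_\bullet)})\simeq KH(I_{S(A)})$, the map
\[
KH(S(\pi,A)\rtimes\pi)\to KH(I_{S(A)})
\]
factors through $KH(H_\bullet)\simeq KH(B_{S(A)})$. By Theorem \ref{thm:ku},
its image in degree $n\ge0$ is contained in that of $\iota_n$. Thus a class of
$KH_n(I_{S(A)})$ outside the topological summand, if there is one, cannot come
from matrices of finite propagation on such a group.
\end{rem}

\end{document}
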